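# Exact asymptotics and fast computation of the spike-and-slab posterior in Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Bayesian structure learning in a Gaussian graphical model when the sample size $n$ is proportional to the dimension $p$, including the case $p>n$. The partial correlations are drawn from a mixture of a point mass at zero and a symmetric log-concave density, on the scale $p^{-1/2}$ at which edges are neither obvious nor invisible. We show that the posterior distribution of each edge is asymptotically that of one parameter observed in Gaussian noise, and we identify the noise level. This gives the exact limits of the Bayes risk and the mutual information, and the best possible trade-off between sensitivity and specificity. We also give an algorithm which computes all posterior inclusion probabilities to asymptotic mean squared error $\varepsilon$ with $O(\log(1/\varepsilon))$ eigendecompositions. The results hold for every ratio $n/p$, every edge density, and every prior variance below the threshold at which positive definiteness fails.

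## 1 Introduction

The zeros of a Gaussian precision matrix encode the conditional independence graph of the variables. In many applications this graph has to be learned from a number of observations comparable to the number of variables. Many edges then remain uncertain, and one would like to attach a probability to each of them.

The graphical lasso (Friedman et al., 2008) is the standard estimator of the graph. With $s$ edges, its Frobenius error is of order $\{(p+s)\log p/n\}^{1/2}$ (Rothman et al., 2008). Asymptotically normal estimators of single entries are available when the maximum degree is $o(\sqrt n/\log p)$ (Ren et al., 2015).

Bayesian approaches include priors on partial correlations (Wong et al., 2003), the Bayesian graphical lasso (Wang, 2012) and spike-and-slab regularization (Gan et al., 2019). Selection consistency and Bernstein–von Mises theorems have been obtained for decomposable graphs (Lee and Cao, 2021; Sarkar et al., 2023); see Banerjee et al. (2021) for a survey. This theory concerns regimes in which consistent estimation is possible.

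Banerjee and Ghosal (2013) combined a point mass at zero with a Laplace slab. They obtained the above rate for the posterior, and proposed a Laplace approximation to the posterior probabilities of graphs. Their guarantee for the approximation requires $(p+s)^5\log p/n\to0$. In their simulations and data analysis, however, $n/p$ lies between 1 and 7. It is natural to ask what the posterior looks like when $n/p$ is fixed, and whether it can be computed.

For regression with independent Gaussian covariates, the proportional regime is well understood (Reeves and Pfister, 2019; Barbier et al., 2019). Li et al. (2022) treat rotationally invariant designs at high temperature. These results rely on a random design matrix between the parameter and the data. A graphical model has no such matrix: the prior acts on the entries of the precision matrix, and the log-determinant in the likelihood acts on its eigenvalues.

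In this paper, we determine the limiting posterior of each edge when $n/p\to\alpha\in(0,\infty)$, under the full Gaussian likelihood and with no restriction to decomposable graphs (Theorem 3.3). We then show that a short iteration computes it (Theorem 4.1). Thus there is no gap between statistical and computational limits for these priors. To our knowledge, no exact characterization of this posterior was previously available in the proportional regime.

Several ingredients have precedents.

- The iteration has the form of expectation consistent inference and of orthogonal or vector approximate message passing (Opper and Winther, 2005; Ma and Ping, 2017; Rangan et al., 2019).
- Proving optimality by integrating the error of an algorithm is the area argument of Méasson et al. (2008) and Deshpande and Montanari (2014).
- We expand in graph-indexed polynomials, as in Janson (1994), Ahn et al. (2016), Jones and Pesenti (2024) and Gorini et al. (2026). Potechin and Xu (2026) and de la Cerda et al. (2026) connect concatenation of such graphs with freeness. Cheng and Singer (2013) and Speicher and Wendel (2024) show that entrywise nonlinearities produce semicircular noise. We prove the version that we need.

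The main new steps are an identification of the information in one observation with a Bayes risk under Stein's loss, and two inequalities that together exclude a phase transition.

The paper is organized as follows. Section 2 gives notations and preliminaries. Section 3 specifies the prior and states the limit theorem. Section 4 treats computation and structure recovery. All proofs are in the Appendix.

## 2 Notations and preliminaries

For a $p\times p$ matrix $A$, put $\tau_p(A)=p^{-1}\mathrm{tr}A$ and $\|A\|^2=\tau_p(A^TA)$. The operator norm is $\|A\|_{op}$. Functions of symmetric matrices act on eigenvalues. A GOE matrix is symmetric Gaussian, with variance $1/p$ off the diagonal and $2/p$ on it. We write $I$ for mutual information, $\mathrm{Ent}$ for entropy, and $c_0$ for constants not depending on $p$.

For a law $\pi$ on $\mathbb R$, the *scalar model* with signal-to-noise ratio $r$ is
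$$y_r=r\theta+\sqrt r\,z,\qquad \theta\sim\pi,\quad z\sim N(0,1).$$
Its posterior is $\pi_r(d\theta\mid y)\propto e^{y\theta-r\theta^2/2}\pi(d\theta)$. We write $\pi_r(\phi\mid y)$ for the posterior mean of $\phi(\theta)$, and $\eta_r(y)$ for that of $\theta$. Put
$$\mathrm{mmse}(\phi;r)=\mathrm E\,\mathrm{Var}\{\phi(\theta)\mid y_r\},\qquad e(r)=\mathrm E\,\mathrm{Var}(\theta\mid y_r),\qquad i(r)=I(\theta;y_r).$$

We use the following standard facts.

**(F1)** Suppose that the data include $t\Theta+\sqrt tZ$, where $Z$ is an independent standard Gaussian vector, and let $C$ be the posterior covariance of $\Theta$. Then $\partial_tI(\Theta;\text{data})=\frac12\mathrm E\,\mathrm{tr}C$ and $\partial_t\mathrm E\,\mathrm{tr}C=-\mathrm E\,\mathrm{tr}C^2$ (Guo et al., 2005; Payaró and Palomar, 2009). Likewise, $\partial_r\mathrm{mmse}(\phi;r)=-\mathrm E\,\mathrm{Cov}\{\phi(\theta),\theta\mid y_r\}^2$.

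**(F2)** A density proportional to $e^{-\mathcal U}$ on a convex set, with $\nabla^2\mathcal U\succ0$, has covariance at most $\mathrm E(\nabla^2\mathcal U)^{-1}$ (Brascamp and Lieb, 1976).

**(F3)** For a smooth density $\mu$, we have $\mathrm{KL}\{\mu\,\|\,N(0,\Sigma)\}\le\frac12\|\Sigma\|_{op}\mathrm E_\mu|\nabla\log\mu(x)+\Sigma^{-1}x|^2$ (Gross, 1975).

**(F4)** Independent GOE and white Wishart matrices are asymptotically free in probability. Their limits are semicircular and free Poisson elements of an algebra with trace $\tau$. Their operator norms have bounded moments, and exceed a large constant with exponentially small probability (Anderson et al., 2010).

## 3 Model, prior and posterior asymptotics

Let $X=(X_1,\dots,X_n)$ be a sample from $N_p(0,\Omega^{-1})$, where $n/p\to\alpha\in(0,\infty)$. Write
$$\Omega=D(I_p+W)D,\qquad W_{ii}=0,\qquad W_{ij}=W_{ji}=\theta_{ij}/\sqrt p\quad(i<j).$$
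Here $D$ is a positive diagonal matrix, independent of $W$, with an arbitrary proper prior. The partial correlations are $-W_{ij}$, and $\gamma_{ij}=1\{\theta_{ij}\ne0\}$ are the edge indicators. The $\theta_{ij}$ are drawn independently from
$$\pi=(1-q)\delta_0+q\pi_1,\qquad 0<q\le1,$$
where $\pi_1$ has a symmetric log-concave density, for instance Laplace or normal. Let $\sigma^2$ be the variance of $\pi$.

The extreme eigenvalues of $I_p+W$ converge to $1\pm2\sigma$ (Bai and Yin, 1988). Positive definiteness therefore fails when $\sigma>1/2$, and **we assume only that $\sigma<1/2$**. We fix $\varrho\in(2\sigma,1)$ and condition the prior on $\|W\|_{op}\le\varrho$, an event of probability tending to one. Conditioning only on positive definiteness changes the joint law by $o(1)$ in total variation, and so does not affect the results on bounded functions of $\theta_{ij}$.

With $D=I_p$ and a Laplace slab, this is the prior of Banerjee and Ghosal (2013) with unit diagonal and no cap on the number of edges. All expectations are under the joint law of parameter and data. Put
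$$g=\frac2{1+\sqrt{1-4\sigma^2}}\in(1,2),\qquad \kappa=2(1-1/g)=1-\sqrt{1-4\sigma^2}<1.$$

The likelihood enters the answer through one function, which depends on the prior only through $\sigma$. Let $w,\xi,\nu$ be free, where $w$ and $\xi$ are semicircular with variances $\sigma^2$ and 1, and $\nu$ is free Poisson with rate $\alpha$. Then $\tau\{(1+w)^{-1}\}=g$. For $b\ge\sigma^{-2}$, set $t=b-\sigma^{-2}$ and
$$a=(1+w)^{-1/2}\nu(1+w)^{-1/2},\qquad h=tw+\sqrt t\,\xi-a,$$
$$\mathcal E(\alpha,b)=\inf_f\tau\big[\{w-f(h)\}^2\big],\tag{3.1}$$
where $f$ ranges over bounded continuous functions. Lemma A.2 shows that the infimum is attained by a bounded Lipschitz function $f_{\alpha,b}$. Define
$$B(r)=\frac1{e(r)}-r,\qquad R(b)=\frac1{\mathcal E(\alpha,b)}-b.$$

**Lemma 3.1.** *The function $B$ is nondecreasing, $B(0)=\sigma^{-2}$, and $B(r)/r^2$ is nonincreasing.*

**Lemma 3.2.** *The function $R$ is nondecreasing, $\alpha\le R\le\alpha g^2$, and $R(b)/b^{1-1/g}$ is nonincreasing.*

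Hence $R\circ B$ is a contraction in $\log r$, with constant $\kappa$. This constant is below one precisely because $\sigma<1/2$. The equations
$$b_*=B(r_*),\qquad r_*=R(b_*)\tag{3.2}$$
thus have a unique solution, and $\alpha\le r_*<4\alpha$.

**Theorem 3.3.** *Let $n/p\to\alpha\in(0,\infty)$ and $\sigma<1/2$.*

*(i) For every $\phi\in L^2(\pi)$, uniformly in $i<j$,*
$$\mathrm E\,\mathrm{Var}\{\phi(\theta_{ij})\mid X\}\to\mathrm{mmse}(\phi;r_*).$$

*(ii) The mutual information satisfies*
$$\binom p2^{-1}I(W;X\mid D)\to i(r_*)-\frac12\log\Big(1+\frac{r_*}{b_*}\Big)+\frac12\int_{b_*}^\infty\Big\{\frac1b-\mathcal E(\alpha,b)\Big\}db.$$

In particular, the Bayes risk for estimating $W$ under the loss $\|\cdot\|^2$ converges to $e(r_*)$. As far as one edge is concerned, the whole sample is worth one normal observation of $\theta_{ij}$ with variance $1/r_*$. The next section constructs that observation.

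## 4 Posterior computation

### 4.1 Approximating edge posterior probabilities

Let $A=p^{-1}\sum_lX_lX_l^T$, and let
$$\widehat A=\alpha g\,\mathrm{diag}(A)^{-1/2}A\,\mathrm{diag}(A)^{-1/2}$$
be the rescaled sample correlation matrix. Start from $r_0=0$ and $y^0=0$. For $k\ge0$, put $b_k=B(r_k)$ and $r_{k+1}=R(b_k)$, and compute
$$U^k_{ij}=\frac1{\sqrt p}\Big\{\frac{\eta_{r_k}(y^k_{ij})}{e(r_k)}-y^k_{ij}\Big\}\quad(i\ne j),\qquad U^k_{ii}=0,\tag{4.1}$$
$$y^{k+1}=\sqrt p\,\Big\{\frac{f_{\alpha,b_k}(U^k-\widehat A)}{\mathcal E(\alpha,b_k)}-U^k\Big\}.\tag{4.2}$$
The approximate posterior of $\theta_{ij}$ is $\pi_{r_k}(\cdot\mid y^k_{ij})$.

Each iteration costs one eigendecomposition. The functions $f_{\alpha,b_k}$ depend on neither $p$ nor the data. They are limits of polynomial least squares fits in (3.1), whose normal equations involve only mixed moments of free variables.

### 4.2 Error in the approximation

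**Theorem 4.1.** *Assume the conditions of Theorem 3.3, and fix $k\ge1$. Then $(\theta_{ij},y^k_{ij})$ converges in law to $(\theta,y_{r_k})$. For every measurable $\phi:\mathbb R\to[0,1]$, uniformly in $i<j$,*
$$\lim_{p\to\infty}\mathrm E\Big[\mathrm E\{\phi(\theta_{ij})\mid X\}-\pi_{r_k}(\phi\mid y^k_{ij})\Big]^2=\mathrm{mmse}(\phi;r_k)-\mathrm{mmse}(\phi;r_*)\le\tfrac12\kappa^{k-1}.$$

The choice $\phi=1\{\theta\ne0\}$ gives the posterior inclusion probabilities. The bound does not depend on $\alpha$, and depends on the prior only through $\sigma$.

### 4.3 Optimal structure recovery

Let $q<1$. For an estimator of the graph, let the specificity SP be the expected number of correctly excluded pairs divided by the expected number of non-edges. Define the sensitivity SE similarly from the edges. For $x\ge0$, put
$$\mathrm{SP}(x)=\mathrm P(|z|\le x),\qquad \mathrm{SE}(x)=\mathrm P(|\sqrt{r_*}\,\theta+z|>x\mid\theta\ne0).$$

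**Corollary 4.2.** *Every estimator with $\liminf\mathrm{SP}\ge\mathrm{SP}(x)$ has $\limsup\mathrm{SE}\le\mathrm{SE}(x)$. As $p\to\infty$ and then $k\to\infty$:*

*(i) the graph $\{|y^k_{ij}|>x\sqrt{r_k}\}$ attains both values;*

*(ii) the graph $\{\pi_{r_k}(\theta\ne0\mid y_{ij}^k)>1/2\}$ differs from the median probability model in a vanishing expected fraction of pairs.*

These are average-case results for a known $\pi$ and edges of size $p^{-1/2}$. They concern the marginal posterior of each edge, and give no rate of convergence in $p$.

## Appendix A. Proofs

### A.1 The scalar model

We need Lemma 3.1 in the presence of side information. Fix a partition of $\mathbb R$ into finitely many intervals, one of which is $\{0\}$. Let $c(\theta)$ be the cell containing $\theta$. For $\delta\in[0,1/2]$ and $u\ge0$, the side information $\varsigma$ has two parts: an observation $u\theta+\sqrt u\,z'$ with independent noise, and the cell $c(\theta)$, revealed independently with probability $\delta$.

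Let $\eta_r(y,\varsigma)$ and $e_{\delta,u}(r)$ be the posterior mean of $\theta$ and its risk given $(y_r,\varsigma)$. Put $B_{\delta,u}(r)=1/e_{\delta,u}(r)-r$. Comparison with the best linear estimator gives $B_{\delta,u}\ge\sigma^{-2}+u$. Lemma 3.1 is the case $\delta=u=0$ of the next lemma.

**Lemma A.1.** *For $r>0$, we have $0\le d\log B_{\delta,u}/d\log r\le2$. Moreover, $\eta_r(y,\varsigma)$ is Lipschitz in $y$, uniformly in $\varsigma$.*

*Proof.* Let $V=r\,\mathrm{Var}(\theta\mid y_r,\varsigma)$ and $\epsilon=\mathrm EV\in(0,1)$. By (F1),
$$\frac{d\log B_{\delta,u}}{d\log r}=\frac{\mathrm{Var}\,V}{\epsilon(1-\epsilon)}.$$
So we must show that
$$\mathrm EV^2+(\mathrm EV)^2\le2\,\mathrm EV.\tag{A.1}$$
This inequality holds when $0\le V\le1$. It is preserved under mixtures of laws, and under multiplication of $V$ by a constant in $[0,1]$. Given a revealed cell, the prior is degenerate or log-concave, so $V\le1$ by (F2). Otherwise $V$ is $r/(r+u)$ times its analogue without side information at ratio $r+u$. It therefore suffices to take $\delta=u=0$.

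Work with $Y=\sqrt r\,\theta+z$. Let $m$ be its density under the slab. Let $\mu(Y)$ and $v(Y)=\mu'(Y)$ be the posterior mean and variance of $\sqrt r\,\theta$ under the slab. By (F2), $0\le v\le1$. Put $s=-m'/m=Y-\mu$. Both $\mu$ and $s$ are odd and nondecreasing, so $\mu s\ge0$.

Let $P=\mathrm P(\theta\ne0\mid Y)$ and $Q=1-P$. Then
$$Q'=-PQ\mu,\qquad V=Pv+PQ\mu^2,\qquad \mathrm E(PF)=q\int mF$$
for any function $F$ of $Y$. Integration by parts gives
$$\int mPQ\mu^2=\int mQ(v-s\mu)\le\int mQv,$$
$$\int mPQ^2\mu^4=\frac12\int mQ^2(3\mu^2v-s\mu^3)\le\frac32\int mQ^2\mu^2.$$
Using $v\le1$ and then these two bounds,
$$\begin{aligned}\mathrm E(V^2-V)&=q\int m\{P(v+Q\mu^2)^2-v-Q\mu^2\}\\&\le q\int m\{-Qv+PQ\mu^2+PQ^2\mu^4-Q^2\mu^2\}\le\tfrac12\mathrm E(PQ^2\mu^2).\end{aligned}$$
Now $\mathrm E(PQ^2\mu^2)\le\epsilon$. Also
$$1-\epsilon=\mathrm E\{\mathrm E(z\mid Y)\}^2=\mathrm E(s+Q\mu)^2\ge\mathrm E(PQ^2\mu^2).$$
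Hence $\mathrm E(V^2-V)\le\frac12\min(\epsilon,1-\epsilon)\le\epsilon(1-\epsilon)$, which is (A.1).

Finally, $\partial_y\eta_r=V/r$, so we need $V$ to be bounded. For $y\geq0$, we have $Q(y)\le c_0\exp(-\int_0^y\mu)\le c_0e^{-\mu(y)^2/2}$, because $\mu'\le1$. So $Q\mu^2$ is bounded. ∎

### A.2 A Gaussian reference model

In this subsection only, $W$ is $\sigma$ times a GOE matrix, conditioned on $\|W\|_{op}\le\varrho$. Put $\Sigma=(I_p+W)^{-1}$. The data $\mathcal D$ consist of $X_1,\dots,X_n\sim N_p(0,\Sigma)$ and $Y=tW+\sqrt tZ$, where $Z$ is an independent GOE matrix and $t=b-\sigma^{-2}$.

Give the symmetric matrices, a space of dimension $N=p(p+1)/2$, the inner product $\langle S,S'\rangle=\frac p2\mathrm{tr}(SS')$. Then $Z$ is standard Gaussian. With $H=Y-A$, the posterior is proportional to $e^{-\mathcal U}$ on $\{\|W\|_{op}\le\varrho\}$, where
$$\mathcal U(W)=-\frac n2\log\det(I_p+W)+\frac b2\langle W,W\rangle-\langle H,W\rangle,\qquad\nabla^2\mathcal U=b+\frac np\,\Sigma\otimes\Sigma.$$
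Here $\Sigma\otimes\Sigma$ is the map $S\mapsto\Sigma S\Sigma$. Let $F_n(H)$ and $C$ be the posterior mean and covariance, and put $\mathcal E_p=N^{-1}\mathrm E\,\mathrm{tr}C$. By (F4), $(W,Y,H)$ converges in noncommutative distribution to $(w,tw+\sqrt t\xi,h)$.

Define Stein's loss and its optimal limit by
$$L(\Sigma,Q)=\tau_p(\Sigma Q-\log\Sigma-\log Q)-1,\qquad\mathcal K(\alpha,b)=\inf_\lambda L\{(1+w)^{-1},\lambda(h)\}.$$
In the second expression $\tau$ replaces $\tau_p$, and $\lambda$ ranges over Lipschitz functions with values in $[1-\varrho,1+\varrho]$. Put $G(\alpha,b)=\int_0^\alpha\mathcal K(\alpha',b)\,d\alpha'$.

**Lemma A.2.** *Let $n/p\to\alpha>0$. The limits below also hold if $b$ is replaced by a sequence $b_p\to b$.*

*(i) The infimum in (3.1) is attained by a 1-Lipschitz function $f=f_{\alpha,b}$ with $|f|\le\varrho$. We have $\mathcal E_p\to\mathcal E(\alpha,b)$ and $\mathrm E\|F_n(H)-f(H)\|^2\to0$. The residual $w-f(h)$ is orthogonal to $1$, $f(h)$ and $tw+\sqrt t\xi$.*

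*(ii) $\frac2pI(W;X_{n+1}\mid\mathcal D)\to\mathcal K(\alpha,b)$.*

*(iii) $G$ is continuously differentiable for $\alpha>0$, with $\partial_\alpha G=\mathcal K$ and $\partial_bG=\frac12(\mathcal E-1/b)$. Also $0\le G\le c_0\alpha/b$.*

*Proof.* (i) The Jacobian of $F_n$ is $C$, and $C\preceq1/b\preceq1$ by (F2). So $F_n$ is 1-Lipschitz. It is also equivariant under orthogonal conjugation. Conjugating by sign changes shows that $F_n(H)$ is diagonal when $H$ is. Exchanging two eigenvalues of $H$ then shows that $F_n(H)=f_H(H)$, where $f_H$ lies in the class $\mathcal F$ of 1-Lipschitz functions bounded by $\varrho$.

The class $\mathcal F$ is compact for locally uniform convergence. Hence $\|W-f(H)\|^2$ converges in probability to $\tau[\{w-f(h)\}^2]$, uniformly over $\mathcal F$. So $\liminf\mathcal E_p$ is at least the minimum of the latter over $\mathcal F$. On the other hand, $\limsup\mathcal E_p$ is at most the infimum (3.1), by optimality of the posterior mean. The two therefore agree, and Pythagoras' theorem gives $\mathrm E\|F_n(H)-f(H)\|^2\to0$. The orthogonality relations follow because $W-F_n(H)$ is orthogonal to all functions of $\mathcal D$.

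(ii) Write $x=X_{n+1}$ and $H'=H-xx^T/p$. Let $p_{\mathcal D}$ be the predictive density of $x$, and $\bar\Sigma=\mathrm E(\Sigma\mid\mathcal D)$ its covariance. Its score is
$$S(x)=-\nabla\log p_{\mathcal D}(x)=\{I_p+F_{n+1}(H')\}x.$$
We show that $S$ is nearly linear. Let $\Delta=F_{n+1}(H')-f(H')$, which is a symmetric function of the $n+1$ observations. By exchangeability and (i),
$$\frac1p\mathrm E|\Delta x|^2=\frac p{n+1}\mathrm E\,\tau_p\{\Delta^2(A+xx^T/p)\}\to0.$$

Approximate $1+f$ within $\varepsilon$ by a polynomial, on an interval that contains the spectrum of $H'$ outside an event of exponentially small probability. For each $j$, the vector $(H')^jx$ is a linear combination of the vectors $H^lx$. The coefficients are polynomials in the quantities $x^TH^lx/p$, which converge in every moment to constants. Hence there is a deterministic polynomial $\lambda$ with
$$\limsup p^{-1}\mathrm E|S(x)-\lambda(H)x|^2\le c_0\varepsilon^2.$$

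Since $\mathrm E\{S(x)x^T\mid\mathcal D\}=I_p$, the best linear approximation to $S(x)$ given $\mathcal D$ is $\bar\Sigma^{-1}x$. It follows that
$$\mathrm E|S(x)-\bar\Sigma^{-1}x|^2=o(p),\qquad\limsup\mathrm E\|\bar\Sigma^{-1}-\lambda(H)\|^2\le c_0\varepsilon^2.$$
By (F3) and the first relation,
$$I(W;x\mid\mathcal D)=\frac p2\mathrm EL(\Sigma,\bar\Sigma^{-1})-\mathrm E\,\mathrm{KL}\{p_{\mathcal D}\,\|\,N(0,\bar\Sigma)\}=\frac p2\mathrm EL(\Sigma,\bar\Sigma^{-1})+o(p).$$
The estimator $\bar\Sigma^{-1}$ minimizes the expected Stein loss, so the upper limit of its risk is at most $\mathcal K$. Clipping $\lambda$ to $[1-\varrho,1+\varrho]$ preserves the second relation, and $L$ is Lipschitz on matrices with spectrum in this interval. So the lower limit is at least $\mathcal K-c_0\varepsilon$. Let $\varepsilon\to0$.

(iii) Convergence along all sequences $(n/p,b_p)\to(\alpha,b)$ implies that $\mathcal E$ and $\mathcal K$ are continuous. By the chain rule, (ii) and bounded convergence, $N^{-1}I(W;X\mid Y)\to G$. By (F1), the derivative of the left side in $b$ is half the difference between the values of $\mathcal E_p$ with and without $X$. This tends boundedly to $\frac12(\mathcal E-1/b)$. Finally, the choice $\lambda=1+f$ gives $\mathcal K\le c_0\mathcal E\le c_0/b$. ∎

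*Proof of Lemma 3.2.* Let $T$ be a uniformly chosen eigenvalue of $1-bC$, and put $\epsilon_p=\mathrm ET=1-b\mathcal E_p$. By (F2) and operator convexity of the inverse,
$$1-bC\succeq\Big\{1+\frac{bp}n\mathrm E(\Sigma^{-1}\otimes\Sigma^{-1}\mid\mathcal D)\Big\}^{-1}.$$
The normalized trace of $\Sigma^{-1}\otimes\Sigma^{-1}$ tends to 1. Hence $0<T<1$ and
$$\mathrm E\{(1-T)/T\}\le b/\alpha+o(1).\tag{A.2}$$

For the other direction we use the Cramér–Rao inequality with a cutoff. Fix $\varrho'\in(2\sigma,\varrho)$. Let $\vartheta\in[0,1]$ be a fixed Lipschitz function of $\|W\|_{op}$, equal to 1 below $\varrho'$ and to 0 at $\varrho$. Then $|\nabla\vartheta|^2\le c_0/p$. Put $J=\vartheta\nabla\mathcal U-\nabla\vartheta$. Integration by parts under the posterior gives
$$\mathrm EJ=0,\qquad\mathrm E(JW^T)=(\mathrm E\vartheta)\,\mathrm{Id},\qquad\mathrm E(JJ^T)=\mathrm E(\vartheta^2\nabla^2\mathcal U+\nabla\vartheta\nabla\vartheta^T),$$
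where matrices are regarded as vectors in $\mathbb R^N$. By the Cauchy–Schwarz inequality,
$$\{\mathrm E(\vartheta\mid\mathcal D)\}^2C^{-1}\preceq b+\frac np\mathrm E(\Sigma\otimes\Sigma\mid\mathcal D)+\frac{c_0}p.$$
We have $\mathrm E(\vartheta\mid\mathcal D)=1-o(1)$ on an event $\mathcal A$ of probability tending to one. The normalized trace of $\Sigma\otimes\Sigma$ tends to $g^2$. Hence
$$\mathrm E\{1_{\mathcal A}\,T/(1-T)\}\le\alpha g^2/b+o(1).\tag{A.3}$$
The error terms are locally uniform in $b$.

Let $R_p=1/\mathcal E_p-b=b\epsilon_p/(1-\epsilon_p)$. Jensen's inequality in (A.2) and (A.3) gives $\alpha-o(1)\le R_p\le\alpha g^2+o(1)$. Next, by Cauchy–Schwarz,
$$(1-\epsilon_p)^2\le\mathrm E\{T(1-T)\}\,\mathrm E\frac{1-T}T,\qquad(\mathrm E\,1_{\mathcal A}T)^2\le\mathrm E\{T(1-T)\}\,\mathrm E\frac{1_{\mathcal A}T}{1-T}.$$
Multiplying these and using concavity of $T(1-T)$, we get
$$\epsilon_p(1-\epsilon_p)/g-o(1)\le\mathrm E\{T(1-T)\}\le\epsilon_p(1-\epsilon_p).$$
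By (F1), $b\,\partial_b\epsilon_p=-\mathrm E\{T(1-T)\}$. Therefore $0\le d\log R_p/d\log b\le1-1/g+o(1)$. Integrate in $b$ and let $p\to\infty$. ∎

### A.3 Entrywise and spectral functions of random matrices

We construct one Hilbert space in which both steps of the algorithm have limits.

Let $\zeta_{ij}=\zeta_{ji}$, $i<j$, be independent copies of a random vector $\zeta$. Let $\chi_0=1,\chi_1,\chi_2,\dots$ be an orthonormal basis of $L^2(\zeta)$ consisting of bounded functions.

A *network* $\Gamma$ is a finite simple graph with distinct left and right terminals, in which every vertex lies on a self-avoiding path between the terminals. Each edge $e$ carries a label $\ell(e)\ge1$. Isomorphisms preserve labels and terminals, and $\Gamma^T$ is $\Gamma$ with the terminals exchanged. If $\Gamma$ has $v$ interior vertices, let $M_\Gamma$ have zero diagonal and entries
$$(M_\Gamma)_{ij}=p^{-(v+1)/2}\sum_\iota\prod_e\chi_{\ell(e)}(\zeta_{\iota(e)}).$$
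The sum is over injective maps $\iota$ from the vertices to $\{1,\dots,p\}$ that send the terminals to $i$ and $j$.

Let $\mathcal H_0$ be the real Hilbert space with the networks, up to isomorphism, as an orthogonal basis, and with $\|\Gamma\|^2=\#\mathrm{Aut}(\Gamma)$. Let $\mathcal H=\mathbb R1\oplus\mathcal H_0$ and $M_1=I_p$. Extend $M_x$ linearly to finite combinations $x$. The space has two realizations.

*Classical realization.* A *strand* is a network whose interior is nonempty and connected, with no edge between the terminals. Every network is uniquely a parallel union of strands $\Gamma_1,\dots,\Gamma_m$ and at most one direct edge. Let $\ell$ be the label of this edge, with $\ell=0$ if it is absent. Attach to the strands independent variables $N(0,\#\mathrm{Aut})$, independent of $\zeta$. Map the network to $\chi_\ell(\zeta)$ times the Wick (Hermite) product of the variables of $\Gamma_1,\dots,\Gamma_m$. This identifies $\mathcal H_0$ isometrically with the centered square-integrable functions of $\zeta$ and these Gaussian variables.

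*Free realization.* A *bead* is a network in which no interior vertex separates the terminals. Every network is uniquely a chain of beads joined end to end. Thus $\mathcal H=\bigoplus_{m\ge0}\mathcal P^{\otimes m}$, where $\mathcal P$ is the closed span of the beads. This full Fock space is the real form of $L^2(\tau)$ for the free Gaussian algebra, in which $\beta\in\mathcal P$ acts as creation of $\beta$ plus annihilation of $\beta^T$. We use the following standard properties (Bożejko et al., 1997).

- Orthonormal symmetric vectors of $\mathcal P$ form a free semicircular family. The algebra that they generate lies in the Fock space over their span.
- Each chain is a bounded operator, its free Wick product. Products of finite combinations are finite combinations.
- The trace of a product of chains is a sum over noncrossing pairings of their beads, with no pair inside one chain. A pair $(\beta,\beta')$ has weight $\langle\beta^T,\beta'\rangle$.

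Let $\mathcal S$ be the closed span of chains of at least two beads. Every such chain is a strand. Therefore $\mathcal H_0=\mathcal P\oplus\mathcal S$, where **classically $\mathcal S$ is a Gaussian space independent of $\zeta$, and freely $\mathcal P$ is a semicircular space**.

**Lemma A.3.** *(i) The joint moments of the variables $\sqrt p(M_\Gamma)_{12}$ and $\chi_\ell(\zeta_{12})$ converge to those of the classical realization.*

*(ii) For finite combinations $x_j$, we have $\mathrm E\,\tau_p(M_{x_1}\cdots M_{x_k})\to\tau(x_1\cdots x_k)$.*

*Proof.* In both parts we expand the product and group the terms by their pattern of coincident indices. A term has zero mean unless every edge in the image is covered at least twice.

(i) Every index other than 1 and 2 must be used by at least two networks. By the normalization, only patterns in which each is used exactly twice contribute to the limit. At such an index, the incident edges of the two networks must coincide and have equal labels. This propagates through the connected interior of a strand. The patterns are thus pairings of strands from different networks, together with isomorphisms. The direct edges contribute $\mathrm E\prod\chi_\ell(\zeta)$. This is Wick's formula.

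(ii) By linearity, take the $x_j$ to be networks, and split them into beads $\beta_1,\dots,\beta_m$. Let $\beta_j$ have $v_j$ interior vertices, index set $V_j$, and terminal indices $i_{j-1},i_j$, where $i_m=i_0$. A pattern with $d$ distinct indices has weight of order $p^{d-1-\sum(v_j+1)/2}$. Put
$$L_j=V_j\cap\Big(\{i_0\}\cup\bigcup_{l<j}V_l\Big),\qquad R_j=V_j\cap\Big(\{i_0\}\cup\bigcup_{l>j}V_l\Big).$$
Every edge of $\beta_j$ lies within $L_j$ or within $R_j$, so $V_j=L_j\cup R_j$. On any path from $i_{j-1}$ to $i_j$ in $\beta_j$, the last vertex in $L_j$ belongs to $L_j\cap R_j$. Counting indices by first and by last appearance,
$$2d=2+\sum_j\{\#(V_j\setminus L_j)+\#(V_j\setminus R_j)\}=2+\sum_j\{v_j+2-\#(L_j\cap R_j)\}\le2+\sum_j(v_j+1).$$
Only patterns with equality contribute to the limit. For these, $L_j\cap R_j$ is a single vertex lying on every path between the terminals, and so is a terminal. Every vertex lies on such a path. Hence either $L_j=\{i_{j-1}\}$, and we call $\beta_j$ *opening*, or $R_j=\{i_j\}$, and we call it *closing*. The first bead is opening and the last is closing.

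Let $\beta_{j+1}$ be the first closing bead. Then $\beta_1,\dots,\beta_j$ form an injectively embedded chain $\mathcal C$. The set $V'=V_{j+1}\setminus\{i_{j+1}\}$ contains $i_j$ but not $i_0$, and meets no later bead. It follows that the edges of $\mathcal C$ meeting $V'$ are exactly the edges of $\beta_{j+1}$.

Since $V'$ is connected, it is the component of $i_j$ in $\mathcal C$ with $i_{j+1}$ deleted. So $i_{j+1}$ lies on every path from $i_0$ to $i_j$ in $\mathcal C$, which forces $i_{j+1}=i_l$ for some $l<j$. Thus $\beta_{j+1}$ is the reversal of the chain $\beta_{l+1},\dots,\beta_j$. As it is a bead, $l=j-1$.

Therefore $\beta_{j+1}$ retraces $\beta_j$, their labels must agree, and the indices in $V'$ occur nowhere else. Removing these two beads leaves a pattern that again attains equality. By induction, the contributing patterns are the noncrossing pairings of beads, with an isomorphism $\beta^T\to\beta'$ for each pair. Each contributes 1. Such a pattern is a closed walk on a tree of beads. It is injective on an original network exactly when no two beads of that network are paired. This is the free Wick formula. ∎

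For random matrices $S=S_p$ and $x\in\mathcal H$, write $S\rightsquigarrow x$ if there are finite combinations $x_j\to x$ with
$$\lim_j\limsup_p\mathrm E\|S-M_{x_j}\|^2=0.$$
By Lemma A.3, this limit is unique and linear, and it preserves transposes and expected inner products. It is also stable under approximation in the same double-limit sense.

**Lemma A.4.** *(i) If $S_j\rightsquigarrow x_j$ are symmetric and $f_j$ are bounded and Lipschitz, then $\prod_jf_j(S_j)\rightsquigarrow\prod_jf_j(x_j)$ in the free realization.*

*(ii) Let $S\rightsquigarrow x\in\mathcal H_0$. Let $\psi(\zeta,y)$ be Lipschitz in $y$ uniformly in $\zeta$, with $\psi(\zeta,0)\in L^2$. Then the first two moments of $\psi(\zeta_{ij},\sqrt pS_{ij})$, averaged over $i\ne j$, converge to those of $\psi(\zeta,x)$ in the classical realization. If $\mathrm E\psi(\zeta,x)=0$, then the matrix with zero diagonal and entries $p^{-1/2}\psi(\zeta_{ij},\sqrt pS_{ij})$ has limit $\psi(\zeta,x)$.*

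*Proof.* A Lipschitz function is Lipschitz in the norm $\|\cdot\|$, both on symmetric matrices and on self-adjoint elements of $L^2(\tau)$. In both parts we may therefore assume that the matrices are $M_x$ with $x$ finite.

(i) For polynomials $f_j$, the claim follows by expanding the squared distance and applying Lemma A.3(ii). In general, approximate $f_j$ uniformly on the compact spectrum of $x_j$ by a polynomial. The mean spectral distribution of $M_{x_j}$ converges with all moments. So each fixed normalized Schatten norm of the error is asymptotically small, and Hölder's inequality finishes the proof.

(ii) The $(1,2)$ entries of strands are independent of $\zeta_{12}$, and are asymptotically jointly Gaussian. By Lemma A.3(i), the rescaled entry of any network is within $o(1)$ in $L^2$ of the corresponding polynomial in these entries and the $\chi_\ell(\zeta_{12})$. Higher moments give uniform integrability. Hence the first two moments of $\psi(\zeta_{12},\sqrt p(M_x)_{12})-\sqrt p(M_{x'})_{12}$ converge to those of $\psi(\zeta,x)-x'$, for every finite $x'\in\mathcal H_0$. Take $x'=0$ for the first claim, and $x'$ close to $\psi(\zeta,x)$ for the second. ∎

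### A.4 The limit of the algorithm

Until the end of the proofs of the theorems, we use a slightly modified model. Take $D=I_p$ and let the $\theta_{ij}$ be independent, without conditioning. Put $\Sigma=(I_p+W)^{-1}$ if $\|W\|_{op}\le\varrho$, and $\Sigma=I_p$ otherwise.

Give each pair independent side information $\varsigma_{ij}$, as in Section A.1. Run (4.1)–(4.2) with $\eta_r(y,\varsigma_{ij})$, $e_{\delta,u}$ and $B_{\delta,u}$ in place of $\eta_r$, $e$ and $B$. By Lemmas A.1 and 3.2, $(r_k,b_k)$ converges to the unique fixed point of $(R,B_{\delta,u})$.

Write $A=\Sigma^{1/2}\Xi\Sigma^{1/2}$, where $\Xi$ is a white Wishart matrix independent of $(\theta,\varsigma)$. By orthogonal invariance, we can couple $\Xi$ with a GOE matrix $Z_0$, independent of $(\theta,\varsigma)$, so that they share eigenvectors and their eigenvalues are in the same order. Let $\zeta_{ij}$ consist of $\theta_{ij}$, $\sqrt p(Z_0)_{ij}$ and the independent variables generating $\varsigma_{ij}$. Then $W\rightsquigarrow w$ and $Z_0\rightsquigarrow z_0$. These are orthogonal symmetric vectors of $\mathcal P$, and classically $w=\theta$.

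Let $\varphi$ be the bounded monotone map carrying the standard semicircle law to the free Poisson law. Both spectral distributions converge in quadratic Wasserstein distance. So for bounded Lipschitz $\tilde\varphi$,
$$\mathrm E\|\Xi-\tilde\varphi(Z_0)\|^2\to\|\varphi(z_0)-\tilde\varphi(z_0)\|^2.$$
By Lemma A.4(i), $A\rightsquigarrow a=(1+w)^{-1/2}\varphi(z_0)(1+w)^{-1/2}$.

Network matrices have zero diagonal and $\tau(a)=\alpha g$. Hence $\mathrm E\|\mathrm{diag}(A)-\alpha gI_p\|^2\to0$. Outside an event of exponentially small probability, $\|A\|_{op}$ and $\max_iA_{ii}^{-1}$ are bounded. Since always $\|\widehat A\|_{op}\le\alpha gp$, we conclude that $\widehat A\rightsquigarrow a$.

Put $\mathcal G=\mathbb Rz_0\oplus\mathcal S$. Classically, this is a Gaussian space independent of $(\theta,\varsigma)$.

**Lemma A.5.** *For each $k$, we have $y^k/\sqrt p\rightsquigarrow r_kw+\sqrt{r_k}\,z_k$, where $z_k\in\mathcal G$ is a symmetric unit vector. Also $U^k-\widehat A\rightsquigarrow h_k$, where $(w,h_k)$ has the noncommutative distribution of $(w,h)$ in (3.1) with $b=b_k$.*

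*Proof.* The first claim is trivial for $k=0$. Assume it for $k$, drop the index, and put $y=r\theta+\sqrt rz$, $e=e_{\delta,u}(r)$ and $t=b-\sigma^{-2}$.

By Lemmas A.1 and A.4(ii), $U\rightsquigarrow\psi=\eta_r(y,\varsigma)/e-y$, which has mean zero. When $r=0$ this is a function of $\varsigma$ alone, and no Lipschitz bound is needed. We have $\mathrm E\eta_r\theta=\sigma^2-e$, and Gaussian integration by parts gives $\mathrm E\eta_rz=\sqrt r\,e$. Also $\mathrm E\psi\eta_r=\mathrm E\psi\theta$. Therefore
$$\mathrm E\psi z=0,\qquad\mathrm E\psi\theta=t\sigma^2,\qquad\mathrm E\psi^2=t\sigma^2(1/e-r)=t^2\sigma^2+t.$$
The part of $\mathcal G$ orthogonal to $z$ is independent of $\psi$. So $\psi=tw+\sqrt t\,\xi$, where $\xi$ is a symmetric unit vector orthogonal to $1$, $w$ and $\mathcal G$. If $t=0$, we omit $\xi$. In particular $\xi\in\mathcal P$, and $(w,z_0,\xi)$ is a free semicircular family. This proves the second claim.

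Let $\hat w=f_{\alpha,b}(\psi-a)$, $\mathcal E=\mathcal E(\alpha,b)$ and $r'=R(b)$. By Lemma A.4(i), $y^{k+1}/\sqrt p\rightsquigarrow y'=\hat w/\mathcal E-\psi$. The orthogonality relations of Lemma A.2(i) give
$$\tau(\hat w)=0,\qquad\tau(\hat ww)=\sigma^2-\mathcal E,\qquad\tau(\hat w\xi)=\sqrt t\,\mathcal E,\qquad\tau(y'\hat w)=\tau(y'w).$$
Hence
$$\tau(y')=\tau(y'\xi)=0,\qquad\tau(y'w)=r'\sigma^2,\qquad\tau(y'^2)=r'\sigma^2(1/\mathcal E-t)=r'^2\sigma^2+r'.$$
Now $y'$ lies in the Fock space over the span of $w,z_0,\xi$. This space is contained in $\mathrm{span}(1,w,\xi)\oplus\mathcal G$. So $y'-r'w$ belongs to $\mathcal G$ and has squared norm $r'$. ∎

### A.5 Proofs of the main results

*Proof of Theorems 3.3 and 4.1.* The algorithm bounds from above the information gained from each kind of observation. We show that these bounds add up to a known lower bound, so that all of them are tight.

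*Step 1: the candidate formula.* Let $i_\delta(r)=i(r)+\delta\,\mathrm{Ent}\{c(\theta)\mid y_r\}$, and define
$$\Phi=i_\delta(r+u)+G(\alpha,b)-\tfrac12\log(1+r/b).$$
The first term is $I(\theta;y_r,\varsigma)$. By (F1) and Lemma A.2(iii),
$$2\partial_r\Phi=e_{\delta,u}(r)-\frac1{b+r},\qquad2\partial_b\Phi=\mathcal E(\alpha,b)-\frac1{b+r}.$$
Both vanish at the fixed point $(r_*,b_*)(\alpha,\delta,u)$. The fixed point is continuous in $(\alpha,\delta,u)$, because the contraction is uniform. It is nondecreasing in each argument, because more data reduce $\mathcal E$ and $e_{\delta,u}$. When $\delta=u=0$ and $\alpha\to0$, we have $r_*\to0$ and $\Phi\to0$.

Increase first $\alpha$, then $\delta$, and then $u$. The chain rule along this continuous monotone path shows that the value of $\Phi$ at the fixed point is $\Phi_1+\Phi_2+\Phi_3$, where
$$\Phi_1=\int_0^\alpha\mathcal K\{\alpha',b_*(\alpha',0,0)\}\,d\alpha',\qquad\Phi_2=\int_0^\delta\mathrm{Ent}\{c(\theta)\mid y_{r_*(\alpha,\delta',0)}\}\,d\delta',$$
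$$\Phi_3=\frac12\int_0^ue_{\delta,u'}\{r_*(\alpha,\delta,u')\}\,du'.$$
We have $r_*\le4\alpha$, $b_*\ge u$, $\partial_ri_\delta(r+u)\le1/(2u)$ and $G\le c_0\alpha/b$. Hence
$$\Phi_1+\Phi_2+\Phi_3\le i_\delta(u)+c_0\alpha/u.\tag{A.4}$$

*Step 2: upper bounds.* Along the same path, $\binom p2^{-1}I(W;X,\varsigma)=I_1+I_2+I_3$, where
$$I_1=\binom p2^{-1}\sum_{m<n}I(W;X_{m+1}\mid X_1,\dots,X_m),$$
$$I_2=\int_0^\delta\frac{\mathrm{Ent}\{c(\theta_{12})\mid X,\varsigma^{\delta',0}\}}{1-\delta'}\,d\delta',\qquad I_3=\frac12\int_0^u\mathrm E\,\mathrm{Var}(\theta_{12}\mid X,\varsigma^{\delta,u'})\,du'.$$
The formula for $I_3$ is (F1). For $I_2$, the information is affine in the revealing probability of each pair. Its slope is the entropy of that pair's cell given all the other data, and this equals the displayed integrand.

We bound each term by using the output of the algorithm. The limits come from Lemmas A.4 and A.5, and we then let $k\to\infty$.

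- In $I_1$, take $m=\lfloor\alpha'p\rfloor$ and run the algorithm on the first $m$ observations. Any predictive density gives an upper bound for the mutual information. So the summand is at most $\frac p2\mathrm EL\{\Sigma,\lambda(U^k-\widehat A)\}$. After optimizing $\lambda$, the upper limit of $2/p$ times the summand is at most $\mathcal K(\alpha',b_k)$.
- In $I_2$, bound the entropy by the logarithmic loss of a predictor. When the cell is not revealed, use $\pi_{r_k}(c\mid y^k_{12})$, mixed with the uniform law on cells with weight $\varepsilon$. This loss is bounded, and is Lipschitz in $y$ because the posterior variance is bounded. Letting $\varepsilon\to0$, the upper limit of the integrand is at most $\mathrm{Ent}\{c(\theta)\mid y_{r_k}\}$.
- In $I_3$, use the estimator $\eta_{r_k}(y^k_{12},\varsigma_{12})$. Its risk tends to $e_{\delta,u'}(r_k)$.

All the integrands are uniformly bounded. By the reverse Fatou lemma,
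$$\limsup_pI_j\le\Phi_j,\qquad j=1,2,3.\tag{A.5}$$

*Step 3: the bounds are tight.* Since the $\theta_{ij}$ are independent,
$$I_1+I_2+I_3\ge\binom p2^{-1}I(W;\varsigma)=i_\delta(u).$$
With (A.4) and (A.5), this gives $\liminf(I_1+I_2)\ge\Phi_1+\Phi_2-c_0\alpha/u$. Neither $I_1$ nor $I_2$ depends on $u$. Letting $u\to\infty$, we obtain
$$I_1\to\Phi_1,\qquad I_2\to\Phi_2.$$
Now $\Phi_1$ is the value of $\Phi$ at $\delta=u=0$, and $G=\frac12\int_b^\infty\{1/b'-\mathcal E(\alpha,b')\}\,db'$ by Lemma A.2(iii). This is the formula in Theorem 3.3(ii).

*Step 4: the marginal posterior.* Conditioning reduces entropy, so $I_2\le\delta\,\mathrm{Ent}\{c(\theta_{12})\mid X\}$. Divide by $\delta$, let $p\to\infty$, and then let $\delta\to0$. This gives
$$\liminf_p\mathrm{Ent}\{c(\theta_{12})\mid X\}\ge\mathrm{Ent}\{c(\theta)\mid y_{r_*}\}.$$

From now on $\delta=u=0$. Consider the expected Kullback–Leibler divergence of the posterior of $c(\theta_{12})$ from the smoothed predictor of Step 2. It equals the logarithmic loss of that predictor minus $\mathrm{Ent}\{c(\theta_{12})\mid X\}$. Its upper limit is therefore at most
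$$\mathrm{Ent}\{c(\theta)\mid y_{r_k}\}-\mathrm{Ent}\{c(\theta)\mid y_{r_*}\}-\log(1-\varepsilon),$$
which tends to zero as $k\to\infty$ and $\varepsilon\to0$.

For bounded $\phi$, Pythagoras' theorem gives
$$\mathrm E\{\phi(\theta_{12})-\pi_{r_k}(\phi\mid y^k_{12})\}^2=\mathrm E\,\mathrm{Var}\{\phi(\theta_{12})\mid X\}+\mathrm E\big[\mathrm E\{\phi(\theta_{12})\mid X\}-\pi_{r_k}(\phi\mid y^k_{12})\big]^2.\tag{A.6}$$
The left side tends to $\mathrm{mmse}(\phi;r_k)$ by Lemmas A.4(ii) and A.5. If $\phi$ is constant on cells, Pinsker's inequality shows that the last term vanishes as $p\to\infty$ and then $k\to\infty$. This proves Theorem 3.3(i) for such $\phi$ in the modified model.

*Step 5: return to the original model.* With $D=I_p$, the original model is the modified one conditioned on an event of probability $1-o(1)$. So risks for bounded $\phi$ differ by $o(1)$. The indicator of the event carries information at most $\log2$, and off the event $X$ is independent of $W$. So the normalized mutual informations have the same limit.

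For general $D$, the pair $(X,D)$ is equivalent to a sample with $D=I_p$, while $\widehat A$ is unaffected by $D$. The Bayes risk given $X$ thus lies between the Bayes risk for $D=I_p$ and the risk of the algorithm. Neither bound depends on the pair $(i,j)$, and they agree in the double limit.

The partition was arbitrary, and step functions are dense in $L^2(\pi)$. The square root of the Bayes risk is a seminorm in $\phi$, bounded by $\{1+o(1)\}\|\phi\|_{L^2(\pi)}$. This extends Theorem 3.3(i) to all $\phi\in L^2(\pi)$.

The convergence in law in Theorem 4.1 follows from Lemmas A.4(ii) and A.5. The identity follows from (A.6), which also holds in the original model. For $0\le\phi\le1$, (F1) gives $|\partial_r\mathrm{mmse}(\phi;r)|\le e(r)/4\le1/(4r)$. Both $r_1$ and $r_*$ lie in $[\alpha,4\alpha]$, so the contraction gives $|\log(r_*/r_k)|\le\kappa^{k-1}\log4$. The bound follows because $(\log4)/4<1/2$. ∎

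*Proof of Corollary 4.2.* Let $\Pi_{ij}=\mathrm P(\gamma_{ij}=1\mid X)$ and $P(y)=\pi_{r_*}(\theta\ne0\mid y)$. By Theorem 4.1, $\Pi_{ij}$ converges in law to $P(y_{r_*})$, uniformly over pairs. The function $P$ is strictly increasing in $|y|$, as seen from the formula for $Q'$ in Section A.1. So the limit has no atoms.

Put $c=P(x\sqrt{r_*})\in(0,1)$. For any estimator $\hat\gamma$,
$$\mathrm E\{\hat\gamma_{ij}(\gamma_{ij}-c)\}\le\mathrm E(\Pi_{ij}-c)_+\to\mathrm E\{P(y_{r_*})-c\}_+.$$
Averaging over pairs gives
$$(1-c)q\,\mathrm{SE}-c(1-q)(1-\mathrm{SP})\le(1-c)q\,\mathrm{SE}(x)-c(1-q)\{1-\mathrm{SP}(x)\}+o(1),$$
which proves the upper bound. Claim (i) follows from the convergence in law in Theorem 4.1. Claim (ii) follows from the mean square bound in that theorem and the absence of an atom at $1/2$. ∎
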